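\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Cubic--quintic soliton dynamics via the variance]
{A Short Proof of Soliton Dynamics for the Cubic--Quintic Nonlinear
Schr\"odinger Equation with a Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ardila and Carles showed that a semiclassical cubic--quintic soliton in an
external potential follows the classical trajectory, with an error $O(\eps)$
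in the scaled $H^1$ norm on bounded time intervals. We give a short proof of
their theorem. Because the ground state minimizes the energy, the mean
position, the mean momentum, and the variance about the classical trajectory
satisfy a closed system of linear differential inequalities. Gronwall's lemma
therefore applies before anything is known about the shape of the solution,
and the shape is then recovered by a compactness argument. The proof needs no
concentration-compactness, modulated center, or bootstrap.
\end{abstract}

\maketitle

\section{Introduction}

For $0<\eps\le1$ we consider
\begin{equation}\label{eqn}
\begin{cases}
i\eps\partial_tu^\eps=-\eps^2\Delta u^\eps+V(x)u^\eps
-|u^\eps|^2u^\eps+|u^\eps|^4u^\eps,\qquad x\in\R^3,\\[1mm]
u^\eps(0,x)=e^{\frac i\eps\xi_0\cdot(x-x_0)+i\theta_0}
P_\omega\!\left(\dfrac{x-x_0}{\eps}\right).
\end{cases}
\end{equation}
Here $x_0,\xi_0\in\R^3$, $\theta_0\in\R$ and $0<\omega<3/16$ are fixed, and
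$P_\omega\in H^1(\R^3)$ is the positive radial solution of
\begin{equation}\label{gs}
-\Delta P_\omega+\omega P_\omega-P_\omega^3+P_\omega^5=0.
\end{equation}
The potential satisfies
\begin{equation}\tag{H}\label{H}
V\in C^3(\R^3;\R),\qquad D^2V,\ D^3V\in L^\infty(\R^3).
\end{equation}
As $\eps\to0$, the solution is expected to keep its profile and to travel
along the solution of
\begin{equation}\label{flow}
\dot x(t)=2\xi(t),\qquad \dot\xi(t)=-\nabla V(x(t)),\qquad
(x(0),\xi(0))=(x_0,\xi_0).
\end{equation}
This trajectory is global, and $|\xi(t)|^2+V(x(t))$ is constant.

For power nonlinearities, results of this kind are due to Bronski and Jerrard
\cite{BJ} and to Keraani \cite{Keraani}. They apply Weinstein's stability
estimate \cite{Weinstein} up to a stopping time, deduce that the mass and
momentum densities are close to Dirac masses at a modulated center, and feed
this back into the conservation laws. A second method, based on symplectic
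projection onto the soliton manifold, was developed in \cite{FGJS,JFGS,HZ}.
Ardila and Carles \cite{AC} recently treated \eqref{eqn} by the first method.
In both methods, the motion of the soliton and its shape are estimated
together. Our purpose is to show that the motion can be estimated first, by
itself, and that the shape then follows easily.

Let
\[
M(v):=\int|v|^2,\qquad
E_0(v):=\int\Bigl(\tfrac12|\nabla v|^2-\tfrac14|v|^4+\tfrac16|v|^6\Bigr),
\qquad m_\omega:=M(P_\omega).
\]
We denote by $\mathcal J$ the set of $\omega\in(0,3/16)$ for which the
minimizers of $E_0$ on $\{v\in H^1:M(v)=m_\omega\}$ are exactly the functions
$e^{i\theta}P_\omega(\cdot-z)$, $\theta\in\R$, $z\in\R^3$, and we put
\[
\mathcal J_+:=\bigl\{\omega\in\mathcal J:\tfrac{d}{d\omega}m_\omega>0\bigr\}.
\]
The sets $\mathcal I$ and $\mathcal I_+$ of \cite{AC} are defined by the same
conditions together with a lower bound on $m_\omega$, which we do not need.
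Thus $\mathcal I\subset\mathcal J$ and $\mathcal I_+\subset\mathcal J_+$. All
four sets contain the frequencies close to $3/16$, by \cite{LRN}.

As in \cite{AC}, we use the space $\Sigma:=\{v\in H^1:|x|v\in L^2\}$ and the
scaled quantities
\begin{gather*}
\|f\|_{H^1_\eps}^2:=\eps^{-3}\|f\|_2^2+\eps^{-1}\|\nabla f\|_2^2,\qquad
\rho^\eps:=\eps^{-3}|u^\eps|^2,\qquad
p^\eps:=2\eps^{-2}\IM(\overline{u^\eps}\,\nabla u^\eps),\\
E_V^\eps(u):=\eps^{-3}\int\Bigl(\tfrac{\eps^2}2|\nabla u|^2+\tfrac12V|u|^2
-\tfrac14|u|^4+\tfrac16|u|^6\Bigr).
\end{gather*}
By a \emph{solution} of \eqref{eqn} on $[0,T]$ we mean one that lies in
$C([0,T];\Sigma)$ and obeys the usual balance laws, in the sense of
distributions:
\begin{equation}\label{laws}
\frac{d}{dt}E_V^\eps(u^\eps)=0,\qquad
\partial_t\rho^\eps+\Div p^\eps=0,\qquad
\frac d{dt}\int p^\eps\,dx=-2\int\nabla V\,\rho^\eps\,dx.
\end{equation}
The theorems of \cite{AC} are stated for the global solution described in
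\cite[Proposition~1.3]{AC}, with $V$ smooth, bounded below, and having bounded
derivatives of all orders $\ge2$. Such a potential satisfies \eqref{H}, and
that solution is a solution in our sense for every $T$. The Cauchy theory is a
separate matter, which we do not revisit.

In the following statements, $T>0$ is arbitrary and $u^\eps$, $0<\eps\le1$,
are solutions of \eqref{eqn} on $[0,T]$, with $V$ satisfying \eqref{H}.

\begin{theorem}[Qualitative dynamics]\label{qual}
Let $\omega\in\mathcal J$. For all sufficiently small $\eps$, there are
$\theta^\eps\in C([0,T];\R)$ and $w^\eps\in C([0,T];H^1_\eps)$ such that
\begin{equation}\label{deco}
u^\eps(t,x)=e^{\frac i\eps\xi(t)\cdot(x-x(t))+i\theta^\eps(t)}
P_\omega\!\left(\frac{x-x(t)}\eps\right)+w^\eps(t,x),\qquad 0\le t\le T,
\end{equation}
and $\sup_{0\le t\le T}\|w^\eps(t)\|_{H^1_\eps}\to0$ as $\eps\to0$.
\end{theorem}

The corresponding decomposition in \cite[Theorem~1.4]{AC} has a modulated
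center, and holds up to a time that might tend to zero with $\eps$. The next
statement contains the main result of that paper, \cite[Theorem~1.5]{AC}.

\begin{theorem}[Quantitative dynamics]\label{main}
Let $\omega\in\mathcal J_+$. There are $\eps_T\in(0,1]$ and $C_T>0$ such that,
for $0<\eps<\eps_T$, the decomposition \eqref{deco} holds with
$\theta^\eps\in C([0,T];\R)$, $w^\eps\in C([0,T];H^1_\eps)$, and
\[
\sup_{0\le t\le T}\|w^\eps(t)\|_{H^1_\eps}\le C_T\,\eps.
\]
\end{theorem}

We also recover \cite[Corollaries~1.6 and~1.7]{AC}, without the slope
condition and without uniqueness of the minimizer.

\begin{corollary}[Mass, momentum, and barycenter]\label{cor}
Suppose only that $P_\omega$ minimizes $E_0$ at mass $m_\omega$, and let
$b^\eps(t):=m_\omega^{-1}\int x\rho^\eps(t,x)\,dx$. There is $C_T>0$ such
that, for $0<\eps\le1$ and $0\le t\le T$,
\begin{multline*}
\bigl\|\rho^\eps(t)\,dx-m_\omega\delta_{x(t)}\bigr\|_{(C_b^2)^*}
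+\bigl\|p^\eps(t)\,dx-2m_\omega\xi(t)\delta_{x(t)}\bigr\|_{(C_b^2)^*}\\
+|b^\eps(t)-x(t)|\le C_T\,\eps^2.
\end{multline*}
\end{corollary}

The proofs rest on the variance $\int|x-x(t)|^2\rho^\eps\,dx$. It bounds the
Taylor remainders of $V$ and $\nabla V$ about $x(t)$. Its time derivative
involves only the current in the moving frame, and this current is controlled
by the energy in excess of $E_0(P_\omega)$. These two facts close a Gronwall
inequality with no smallness assumption (Proposition~\ref{mom}). The resulting
bound places the rescaled solution in a bounded subset of $\Sigma$, where
compactness comes from Rellich's theorem. Compared with \cite{AC}, this removes
the profile decomposition and strict subadditivity, the modulation lemma, the
localized defects and their tail estimates, and both exit-time arguments. The
estimates in $(C_b^2)^*$ become a by-product and are not used for the theorems.

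Several ingredients are borrowed. The moving frame and the expansion of the
energy come from \cite{BJ,Keraani}. The bound \eqref{kin} on the current is
familiar in that line of work; see for instance \cite[Section~3]{BGS}. Banica
\cite{Banica} used a variational lower bound on the energy to control the
derivative of a variance, in the study of minimal-mass blow-up. Benci,
Ghimenti, and Micheletti \cite{BGM} follow a soliton through its barycenter.
The Taylor remainder of $V$ enters the Lyapunov functional of \cite{JFGS},
where a weighted norm is controlled for convex potentials. Gronwall estimates
for second moments about classical trajectories appear, for linear and Hartree
dynamics, in the work of Golse and Paul \cite{GP}. Finally, Lemma~\ref{rate}
is a variant of Weinstein's coercivity argument \cite{Weinstein}. What appears
to be new is Proposition~\ref{mom}, and its use to take stability theory out
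of the evolution argument.

\subsection*{Organization of the paper}
Section~\ref{prel} contains two time-independent lemmas. In Section~\ref{dyn}
we prove the variance estimate and Theorem~\ref{qual}. Theorem~\ref{main} and
Corollary~\ref{cor} follow in Sections~\ref{pmt} and~\ref{pcor}.

\subsection*{Notation}
From now on $P:=P_\omega$ and $m:=m_\omega$. Integrals are over $\R^3$ unless
otherwise indicated, $\|\cdot\|_p$ is the $L^p$ norm, and
$(f,g):=\RE\int f\bar g$, taken componentwise if $f$ is vector-valued. The
$H^{-1}$--$H^1$ pairing is $\langle\cdot,\cdot\rangle$. We use the equivalent
$H^1$ norm $\|f\|_\omega^2:=\|\nabla f\|_2^2+\omega\|f\|_2^2$. Constants in
$\lesssim$ and $O(\cdot)$ may depend on $T,V,\omega,x_0,\xi_0$, but never on
$\eps$, $t$, or the index of a sequence.

\section{Preliminaries}\label{prel}

We quote two published facts about \eqref{gs}, valid for every
$\omega\in(0,3/16)$. Both are also inputs in \cite{AC}. Let
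\[
L_+:=-\Delta+\omega-3P^2+5P^4,\qquad L_-:=-\Delta+\omega-P^2+P^4,
\]
with domain $H^2$.
\begin{itemize}
\item[(F1)] The function $P$ is smooth and decays exponentially, and
$\omega\mapsto P_\omega$ is $C^1$ with values in $H^1$
\cite[Theorem~2.2]{KOPV}.
\item[(F2)] $\ker L_+=\operatorname{span}\{\partial_1P,\partial_2P,\partial_3P\}$
and $\ker L_-=\operatorname{span}\{P\}$ \cite[Theorems~1 and~2]{LRN}; see also
\cite[Section~2]{KOPV}.
\end{itemize}

Both lemmas of this section concern sequences $v_n\in\Sigma$ and
$0<\eps_n\to0$ such that
\begin{equation}\label{seq}
\begin{gathered}
M(v_n)=m,\qquad \int v_nP\in[0,\infty),\qquad \|yv_n\|_2=O(1),\\
\int y|v_n|^2\,dy=O(\eps_n),\qquad E_0(v_n)-E_0(P)=O(\eps_n^2).
\end{gathered}
\end{equation}

\subsection{Variational analysis}

\begin{lemma}\label{conv}
If $\omega\in\mathcal J$ and \eqref{seq} holds, then $v_n\to P$ in $H^1$.
\end{lemma}

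\begin{proof}
Since $\frac14s^4\le\frac16s^6+\frac3{32}s^2$, we have
$\frac12\|\nabla v_n\|_2^2\le E_0(v_n)+\frac3{32}m$. So $(v_n)$ is bounded in
$\Sigma$, which embeds compactly in $L^2\cap L^4$. Any subsequence therefore
has a further subsequence converging to some $v$, weakly in $\Sigma$ and
strongly in $L^2\cap L^4$. The limit satisfies
\[
M(v)=m,\qquad \int vP\in[0,\infty),\qquad \int y|v|^2\,dy=\lim\,(yv_n,v_n)=0.
\]
By weak lower semicontinuity of the $L^6$ norm and minimality of $P$,
\[
\limsup\tfrac12\|\nabla v_n\|_2^2
\le E_0(P)+\tfrac14\|v\|_4^4-\tfrac16\|v\|_6^6
\le\tfrac12\|\nabla v\|_2^2.
\]
Hence the convergence is strong in $H^1$, and $E_0(v)=E_0(P)$. As
$\omega\in\mathcal J$, we get $v=e^{i\theta}P(\cdot-z)$. Then
$\int y|v|^2=0$ gives $z=0$, and $\int vP\in[0,\infty)$ gives $e^{i\theta}=1$.
\end{proof}

\subsection{Spectral analysis}

The action $E_0+\frac\omega2M$ is a continuous polynomial on the real space
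$H^1$, and $P$ is a critical point by \eqref{gs}. Thus, as $v\to P$ in $H^1$
with $M(v)=m$,
\begin{equation}\label{taylor}
E_0(v)-E_0(P)=\tfrac12q(v-P)+O(\|v-P\|_\omega^3),
\end{equation}
where, for $h=f+ig$ with $f,g$ real,
\[
q(h):=\langle L_+f,f\rangle+\langle L_-g,g\rangle=:\|h\|_\omega^2-K(h).
\]
The form $K(h)=\int(3P^2-5P^4)f^2+(P^2-P^4)g^2$ is continuous along weakly
convergent sequences in $H^1$, because $P$ is bounded and vanishes at infinity.
If $(h,P)=0$, then $\sqrt m\,(P+sh)/\|P+sh\|_2=P+sh+O(s^2)$ has mass $m$.
Inserting it in \eqref{taylor} and letting $s\to0$ shows that, for
$\omega\in\mathcal J$,
\begin{equation}\label{pos}
q(h)\ge0\qquad\text{whenever }h\in H^1,\ (h,P)=0.
\end{equation}

\begin{lemma}\label{rate}
If $\omega\in\mathcal J_+$ and \eqref{seq} holds, then
$\|v_n-P\|_\omega=O(\eps_n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conv}, $d_n:=\|v_n-P\|_\omega\to0$. Suppose the claim fails.
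Along a subsequence, $\eps_n/d_n\to0$, and the unit vectors $h_n:=(v_n-P)/d_n$
converge weakly in $H^1$ to some $h=f+ig$. We have
\begin{equation}\label{diff}
|v_n|^2-P^2=d_n\RE\bigl((v_n+P)\overline{h_n}\bigr).
\end{equation}
Integrating gives $(v_n+P,h_n)=0$, so $(f,P)=0$. Since $\int v_nP$ is real, we
also have $(g,P)=0$.

By \eqref{taylor}, $1-K(h_n)=q(h_n)=O(\eps_n^2/d_n^2+d_n)\to0$. Hence
$K(h)=1$, and \eqref{pos} gives
\[
0\le q(h)=\|h\|_\omega^2-1\le0.
\]
So $q(h)=0$ and $\|h\|_\omega=1$; in particular $h_n\to h$ strongly. Now
multiply \eqref{diff} by $y/d_n$ and integrate. Since $\int yP^2=0$ and
$yv_n\rightharpoonup yP$ in $L^2$, we obtain
\[
2(yP,f)=\lim\,\bigl(y(v_n+P),h_n\bigr)=\lim\frac1{d_n}\int y|v_n|^2\,dy=0.
\]

By \eqref{pos}, $h$ minimizes $q$ on the real hyperplane $(\cdot,P)=0$.
Therefore $L_+f=cP$ for some $c\in\R$, and $L_-g=0$; these equations imply
$f,g\in H^2$. Differentiating \eqref{gs} in $\omega$ gives
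$L_+\partial_\omega P=-P$, whence
\[
\frac c2\,\frac{dm_\omega}{d\omega}=c\,(P,\partial_\omega P)
=\langle L_+f,\partial_\omega P\rangle=-(f,P)=0.
\]
As $\omega\in\mathcal J_+$, we get $c=0$. By (F2), $f=\alpha\cdot\nabla P$ and
$g=\beta P$ with $\alpha\in\R^3$, $\beta\in\R$. But
$0=(yP,f)=-\frac m2\alpha$ and $0=(g,P)=m\beta$. Thus $h=0$, contradicting
$\|h\|_\omega=1$.
\end{proof}

\section{Soliton dynamics}\label{dyn}

We pass to the frame of the classical particle by setting
\[
\psi^\eps(t,y):=e^{-i\xi(t)\cdot y}\,u^\eps(t,x(t)+\eps y),\qquad
j^\eps:=\IM(\overline{\psi^\eps}\,\nabla\psi^\eps).
\]
Then $\psi^\eps\in C([0,T];\Sigma)$ and $\psi^\eps(0)=e^{i\theta_0}P$. We omit
the superscript $\eps$ when no confusion can arise. Under the change of
variables $x=x(t)+\eps y$,
\begin{equation}\label{cv}
\eps\nabla u=e^{i\xi\cdot y}(\nabla\psi+i\xi\psi),\qquad
\rho\,dx=|\psi|^2\,dy,\qquad (p-2\xi\rho)\,dx=2j\,dy.
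\end{equation}
Define the position defect, the momentum defect, the variance, and the excess
energy by
\begin{align*}
a(t)&:=\int(x-x(t))\rho\,dx=\eps\int y|\psi|^2\,dy,\\
\sigma(t)&:=\int(p-2\xi(t)\rho)\,dx=2\int j\,dy,\\
\nu(t)&:=\int|x-x(t)|^2\rho\,dx=\eps^2\|y\psi\|_2^2,\\
\mathcal E(t)&:=E_0(\psi(t))-E_0(P).
\end{align*}

\begin{proposition}\label{mom}
Suppose that $P$ minimizes $E_0$ at mass $m$. Then, for $0<\eps\le1$ and
$0\le t\le T$, we have $M(\psi(t))=m$, $\mathcal E(t)\ge0$, and
\[
|a(t)|+|\sigma(t)|+\nu(t)+\mathcal E(t)\lesssim\eps^2.
\]
\end{proposition}

\begin{proof}
Since $u\in C([0,T];\Sigma)$, both $(1+|x|^2)\rho$ and $(1+|x|)p$ belong to
$C([0,T];L^1)$. By truncation and dominated convergence, the continuity
equation in \eqref{laws} may therefore be tested against $1$, $x$, and $|x|^2$.
The first choice gives $M(\psi(t))=m$, and so $\mathcal E\ge0$. Put
$\Xi:=|a|+|\sigma|+\nu$. As $P$ is real and radial,
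\[
a(0)=\sigma(0)=0,\qquad \mathcal E(0)=0,\qquad \nu(0)=\eps^2\|yP\|_2^2.
\]

\emph{Step 1: the energy.} By \eqref{cv},
\[
E_V^\eps(u)=E_0(\psi)+\tfrac12\xi\cdot\sigma+\tfrac m2|\xi|^2
+\tfrac12\int V\rho\,dx.
\]
Since $D^2V$ is bounded, Taylor's formula gives
\[
\int V\rho\,dx=mV(x(t))+\nabla V(x(t))\cdot a+O(\nu).
\]
Both $E_V^\eps(u)$ and $|\xi(t)|^2+V(x(t))$ are constant. Comparing times $t$
and $0$, and using that the classical trajectory is bounded on $[0,T]$, we find
\begin{equation}\label{en}
\mathcal E=-\tfrac12\xi\cdot\sigma-\tfrac12\nabla V(x(t))\cdot a
+O(\nu+\eps^2)\lesssim\Xi+\eps^2.
\end{equation}

\emph{Step 2: the current.} Almost everywhere on $\{\psi\ne0\}$ we have
$|\nabla\psi|^2=\bigl|\nabla|\psi|\bigr|^2+|j|^2/|\psi|^2$, and both gradients
vanish almost everywhere on $\{\psi=0\}$. The function $|\psi|\in H^1$ has mass
$m$, so $E_0(|\psi|)\ge E_0(P)$. Hence
\begin{equation}\label{kin}
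\frac12\int_{\{\psi\ne0\}}\frac{|j|^2}{|\psi|^2}\,dy
=E_0(\psi)-E_0(|\psi|)\le\mathcal E.
\end{equation}
Integrating $\eps|y||j|\le\frac12|j|^2/|\psi|^2+\frac12\eps^2|y|^2|\psi|^2$
over $\{\psi\neq0\}$, we obtain
\begin{equation}\label{cur}
\eps\int|y|\,|j|\,dy\le\mathcal E+\tfrac12\nu.
\end{equation}

\emph{Step 3: the moments.} By \eqref{laws} and \eqref{flow}, the functions
$a,\sigma,\nu$ are $C^1$, and
\begin{align*}
\dot a&=\sigma,\\
\dot\sigma&=-2\int\bigl(\nabla V(x)-\nabla V(x(t))\bigr)\rho\,dx
=-2D^2V(x(t))\,a+O(\nu),\\
\dot\nu&=2\int(x-x(t))\cdot(p-2\xi\rho)\,dx=4\eps\int y\cdot j\,dy.
\end{align*}
The second line uses the boundedness of $D^3V$. By \eqref{cur} and \eqref{en},
$|\dot\nu|\le4\mathcal E+2\nu\lesssim\Xi+\eps^2$. Therefore
\[
\Xi(t)\lesssim\eps^2+\int_0^t\Xi(s)\,ds,\qquad0\le t\le T.
\]
Gronwall's lemma gives $\Xi\lesssim\eps^2$, and \eqref{en} then gives
$\mathcal E\lesssim\eps^2$.
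\end{proof}

\begin{proof}[Proof of Theorem~\ref{qual}]
Let $\theta^\eps(t)$ be any argument of the complex number
$\zeta^\eps(t):=\int\psi^\eps(t)P\,dy$, with $\theta^\eps(t):=0$ if
$\zeta^\eps(t)=0$. Set
\[
v^\eps(t):=e^{-i\theta^\eps(t)}\psi^\eps(t),\qquad r^\eps(t):=v^\eps(t)-P.
\]
Then $\int v^\eps P=|\zeta^\eps|\ge0$. Proposition~\ref{mom} gives
$M(v^\eps)=m$ and, uniformly on $[0,T]$,
\[
\|yv^\eps\|_2^2=\frac\nu{\eps^2}=O(1),\qquad
\int y|v^\eps|^2\,dy=\frac a\eps=O(\eps),\qquad
E_0(v^\eps)-E_0(P)=O(\eps^2).
\]
In other words,
\begin{equation}\label{all}
v_n:=v^{\eps_n}(t_n)\ \text{ satisfies \eqref{seq} for all sequences }
\eps_n\to0,\ t_n\in[0,T].
\end{equation}
By Lemma~\ref{conv}, $\sup_{[0,T]}\|r^\eps\|_\omega\to0$. In particular
$|\zeta^\eps|\to m$ uniformly. For small $\eps$, the continuous function
$\zeta^\eps$ thus has no zero on $[0,T]$, and we may take $\theta^\eps$
continuous without changing $v^\eps$.

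The decomposition \eqref{deco} now holds with
\[
w^\eps(t,x):=e^{\frac i\eps\xi(t)\cdot(x-x(t))+i\theta^\eps(t)}\,
r^\eps\Bigl(t,\frac{x-x(t)}\eps\Bigr).
\]
This function belongs to $C([0,T];H^1_\eps)$, and
\begin{equation}\label{wr}
\|w^\eps(t)\|_{H^1_\eps}^2
=\|r^\eps(t)\|_2^2+\|\nabla r^\eps(t)+i\xi(t)r^\eps(t)\|_2^2
\lesssim\|r^\eps(t)\|_\omega^2.
\end{equation}
The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pmt}

Keep $\theta^\eps$, $r^\eps$, and $w^\eps$ from the preceding proof. By
\eqref{wr}, it is enough to show that
\[
\limsup_{\eps\to0}\ \sup_{0\le t\le T}\eps^{-1}\|r^\eps(t)\|_\omega<\infty.
\]
If this failed, there would be $\eps_n\to0$ and $t_n\in[0,T]$ with
$\eps_n^{-1}\|v^{\eps_n}(t_n)-P\|_\omega\to\infty$. In view of \eqref{all},
this contradicts Lemma~\ref{rate}. \qed

\section{Proof of the corollary}\label{pcor}

First, $b^\eps(t)-x(t)=a(t)/m=O(\eps^2)$ by Proposition~\ref{mom}. Next, let
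$\|\varphi\|_{C_b^2}\le1$. Taylor's formula and Proposition~\ref{mom} give
\[
\int\varphi\rho\,dx-m\varphi(x(t))=\nabla\varphi(x(t))\cdot a+O(\nu)=O(\eps^2),
\]
which is the estimate for the mass. By \eqref{cv}, \eqref{cur}, and
Proposition~\ref{mom},
\begin{align*}
\int\varphi\,(p-2\xi\rho)\,dx&=2\int\varphi(x(t)+\eps y)\,j\,dy\\
&=\varphi(x(t))\,\sigma+O\Bigl(\eps\int|y|\,|j|\,dy\Bigr)=O(\eps^2).
\end{align*}
Adding $2\xi(t)$ times the estimate for the mass, we obtain
$\int\varphi p\,dx-2m\xi(t)\varphi(x(t))=O(\eps^2)$. \qed

\end{document}
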